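# Local operators on analytic functions and the failure of automatic continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a linear endomorphism of the sheaf of holomorphic functions need not be continuous, and so need not be a differential operator, even of infinite order. On an open Riemann surface, *every* linear self-map of the space of global holomorphic functions is induced by such an endomorphism. Automatic continuity also fails for real analytic functions, in every dimension. As an application, the sheaves of $\mathbb C^r$-valued and $\mathbb C^s$-valued holomorphic functions on an open Riemann surface are linearly isomorphic for all $r,s\ge1$.

## 1. Introduction

Let $X$ be a connected second countable manifold. By a sheaf we mean a sheaf of complex vector spaces on $X$. A *local operator* $T:\mathcal F\to\mathcal G$ is a morphism of such sheaves, that is, a family of linear maps $\mathcal F(U)\to\mathcal G(U)$ commuting with restrictions. No continuity is assumed. We write $\mathcal O$ and $\mathcal A$ for the sheaves of holomorphic and of complex-valued real analytic functions.

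Peetre [P] proved that every local operator on smooth functions is a differential operator of locally finite order. In particular, it is continuous. For holomorphic functions, Ishimura [I] confirmed a conjecture of Sato by showing that the *continuous* local operators on $\mathcal O$ are the differential operators of possibly infinite order. Prosmans and Schneiders [PS] extended this to derived categories of sheaves carrying a topology, and used it to reconstruct systems of differential equations from their solutions.

Unlike Peetre's theorem, these results assume continuity, and the assumption is kept in more recent work (see for instance [AIOSU] and [B]). To our knowledge, the question of whether it is redundant has remained open.

We answer this question in the negative. On an open Riemann surface, locality places no restriction at all on the action on global functions (Corollary 2.7), or on the functional $f\mapsto(Tf)(x)$ at a given point (Corollary 2.9). Continuity also fails for $\mathcal A$ on every noncompact real analytic manifold (Corollary 2.8). These statements follow from an extension theorem for local operators with values in the solutions of an elliptic equation (Theorem 2.6). We do not decide the case of operators $\mathcal O\to\mathcal O$ in complex dimension greater than one.

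A related result is Araujo's description of a biseparating map by a field of possibly discontinuous linear maps, one at each point [A, Theorem 2.4]. Its key step assembles rescaled pieces of a function on sets accumulating at a point [A, Proposition 2.3]. That argument works for holomorphic functions when growth at the boundary is controlled (Proposition 2.1), so a counterexample must exploit uncontrolled growth. We construct our operators by duality and a Mittag-Leffler process.

The duality argument follows Malgrange's treatment of elliptic equations on noncompact manifolds [M]. The reduction to countably many generators is a familiar device from module theory. The main new ingredient is the finiteness statement of Lemma 2.3.

Our second aim concerns bijective operators. A linear biseparating map between spaces of continuous functions with finite-dimensional values preserves the dimension of the values [A, Corollary 2.5]. For sheaves of holomorphic functions this fails (Theorem 3.4).

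The obvious attempt at a counterexample, a discontinuous functional times a constant function, does not work on the whole sheaf.

**Example.** On a plane domain, every local operator $T$ from $\mathcal O$ into the locally constant functions is zero. Indeed, let $f$ be holomorphic on a disc with centre $a$. As a branch of $f\log(z-a)$ is continued around $a$, its image under $T$ remains the same constant. Consecutive branches differ by $2\pi if$, so $Tf=0$.

Throughout, $\mathcal B$ is a countable base of nonempty connected open subsets of $X$, and $\mathfrak c=2^{\aleph_0}$. A sheaf is *countably generated* if the germs of countably many local sections span all its stalks.

**Definition 1.1.** A sheaf is *Hausdorff* if a section over a connected open set vanishes whenever one of its germs vanishes.

**Definition 1.2.** A subsheaf $\mathcal G\subset\mathcal F$ is *closed* if a section of $\mathcal F$ over a connected open set is a section of $\mathcal G$ whenever one of its germs lies in $\mathcal G$.

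By connectedness, both properties can be tested on the members of $\mathcal B$, and $\mathcal G$ is closed if and only if $\mathcal F/\mathcal G$ is Hausdorff. Subsheaves and products of Hausdorff sheaves are Hausdorff. The stalkwise union of a chain of closed subsheaves is closed.

## 2. Extension of local operators

In this section $X$ is noncompact, and $P$ is one of the following operators.

- **Situation 1.** $X$ is an open Riemann surface. We fix a holomorphic function $z$ without critical points, which exists by [GN], use the metric $|dz|^2$, and put $P=\partial/\partial\bar z$.
- **Situation 2.** $X$ is a real analytic manifold. We fix an analytic Riemannian metric, which exists by [G], and let $P$ be its Laplacian.

Let $\mathcal S$ be the sheaf of solutions of $Pf=0$, so that $\mathcal S=\mathcal O$ in Situation 1. Let $m$ be the order of $P$, and $D$ its formal transpose. We use Rellich's theorem and two classical facts about elliptic operators (see [H]). First, distributions annihilated by $P$ or $D$ are analytic. Second, for open sets $N'\Subset N\Subset X$,
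$$\|u\|_{H^m(N')}\le C\big(\|Du\|_{L^2(N)}+\|u\|_{L^2(N)}\big).$$

We first record what the argument of [A] and [P] gives in this setting.

**Proposition 2.1.** *Let $X$ be a plane domain and $T:\mathcal O\to\mathcal O$ a local operator. Suppose that for every open $U\Subset X$ and every bounded $f\in\mathcal O(U)$ there are $C,N$ with $|(Tf)(x)|\le C\operatorname{dist}(x,\partial U)^{-N}$ on $U$. Then $T$ is a differential operator of finite order.*

*Proof.* Take disjoint discs $B_1,B_2,\dots$ in a compact subset of $X$. Suppose that for each $k$ there is a germ $f_k$ at a point $x_k\in B_k$, with a zero of order greater than $k$, such that $(Tf_k)(x_k)=1$. Choose a disc $\Delta_k\subset B_k$, with centre $x_k$ and radius $r_k<1/2$, on which $|f_k|\le r_k^k$. The function $g$ equal to $r_k^{-k}f_k$ on each $\Delta_k$ is bounded on $\bigcup_k\Delta_k$, while $(Tg)(x_k)=r_k^{-k}$. This contradicts the hypothesis.

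Hence, for some $k$ and all $x\in B_k$,
$$(Tf)(x)=\sum_{j\le k}a_j(x)f^{(j)}(x),\qquad a_j(x):=\frac1{j!}\,T\big((z-x)^j\big)(x).$$
The $a_j$ are holomorphic on $X$. Subtracting this differential operator, we may assume that $T$ vanishes over $B_k$. By Cauchy's formula, every germ is a sum of two functions, each holomorphic on $X$ minus a small closed semicircle. Such a set is connected and meets $B_k$, so $T$ annihilates both functions. $\square$

We now set up the duality needed for the extension theorem. Let $\mathcal F$ be Hausdorff. If $N$ is connected and open, a finite-dimensional subspace $Y\subset\mathcal F(N)$ is identified with its image $Y_x\subset\mathcal F_x$ for each $x\in N$.

A *field* is a map $x\mapsto u(x)\in\mathcal F_x$, defined almost everywhere, which near each point is a function with values in some such $Y$. Two choices of $Y$ are locally contained in a third. We can therefore define the spaces $L(\mathcal F)$ and $H(\mathcal F)$ of compactly supported fields of class $L^2$ and $H^m$, respectively, and the map
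$$D:H(\mathcal F)\to L(\mathcal F),\qquad D\Big(\sum_i u_if_i\Big)=\sum_i(Du_i)f_i.$$
Here the $u_i$ are scalar functions and the $f_i$ are local sections, which are treated as constants. Local operators between Hausdorff sheaves act on fields and commute with $D$.

A *carrier* $\kappa$ is a finite family of pairs $(K_i,f_i)$, where $K_i\subset X$ is compact and $f_i$ is a section over a neighbourhood of $K_i$. Put
$$|\kappa|:=\bigcup_iK_i,\qquad \kappa_x:=\operatorname{span}\{(f_i)_x:x\in K_i\}.$$
Let $L(\kappa)\subset L(\mathcal F)$ and $H(\kappa)\subset H(\mathcal F)$ consist of the fields with $u(x)\in\kappa_x$ almost everywhere. Every element of $L(\mathcal F)$ lies in some $L(\kappa)$. Locally $\kappa_x$ takes finitely many values, and the derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $DH(\kappa)\subset L(\kappa)$.

A pair $(N,Y)$ as above is *adapted* to $\kappa$ if $\kappa_y\subset Y_y$ for all $y\in N$. Such a pair exists around every $x$: take the span of the $f_i$ with $x\in K_i$, on a small neighbourhood missing the other $K_i$. Choose finitely many adapted pairs $(N_a,Y_a)$, and functions $\chi_a\in C_c^\infty(N_a)$ with $\sum_a\chi_a=1$ near $|\kappa|$. The formulas
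$$\|u\|_k^2:=\sum_a\|\chi_au\|^2_{H^k(N_a,Y_a)},\qquad k=0,m,$$
make $L(\kappa)$ and $H(\kappa)$ Hilbert spaces. By compactness, other choices give equivalent norms, and so do choices made for a larger carrier.

**Lemma 2.2.** *The map $D$ is injective on $H(\mathcal F)$. For every carrier $\kappa$ there is $C$ such that $\|u\|_m\le C\|Du\|_0$ for all $u\in H(\kappa)$.*

*Proof.* If $Du=0$, then $u$ is locally an analytic vector-valued function. The set of points near which it vanishes is thus open and closed. It is nonempty because $X$ is not compact, so $u=0$.

The interior estimate gives $\|u\|_m\le C(\|Du\|_0+\|u\|_0)$ on $H(\kappa)$. Suppose that $\|u_k\|_m=1$ and $\|Du_k\|_0\to0$. By Rellich's theorem a subsequence is Cauchy for $\|\cdot\|_0$, hence for $\|\cdot\|_m$. Its limit contradicts injectivity. $\square$

**Lemma 2.3.** *For every carrier $\kappa$ there is a carrier $\widehat\kappa\supset\kappa$ such that $u\in H(\mathcal F)$ and $Du\in L(\kappa)$ imply $u\in H(\widehat\kappa)$.*

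*Proof.* We may assume that $|\kappa|\ne\emptyset$. Given a field $u$ and a point $x$, regard $u$ near $x$ as a $Y$-valued function. On each small neighbourhood of $x$ there is a least subspace of $Y$ containing almost all values of $u$. These subspaces stabilize as the neighbourhood shrinks, and define a subspace $V_x(u)\subset\mathcal F_x$. Using the countable base, we see that $u(x)\in V_x(u)$ almost everywhere. Also, $u\in L(\kappa')$ implies $V_x(u)\subset\kappa'_x$ for every $x$.

Let $\mathcal U:=\{u\in H(\mathcal F):Du\in L(\kappa)\}$. For $\mathcal U_0\subset\mathcal U$, write $V_x(\mathcal U_0):=\sum_{u\in\mathcal U_0}V_x(u)$.

Let $(N,W)$ be adapted to $\kappa$, and let $\mathcal U_0$ be finite. We claim that
$$y\mapsto\dim\big(W_y+V_y(\mathcal U_0)\big)\quad\text{is constant on }N.\tag{2.1}$$
Indeed, each point of $N$ has a connected neighbourhood $N'$ on which all $u\in\mathcal U_0$ take values in one finite-dimensional space $Y\supset W$. Their images in $Y/W$ are annihilated by $D$, and so are analytic. The span of the values of these images is therefore the same on every nonempty open subset of $N'$. Thus the dimension in (2.1) is locally constant, which proves the claim.

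Comparing (2.1) for $\mathcal U_0$ and for $\mathcal U_0\cup\{u\}$, we obtain that the inclusion
$$V_y(\mathcal U)\subset W_y+V_y(\mathcal U_0)\tag{2.2}$$
holds for all $y\in N$ as soon as it holds for one $y\in N$.

Cover $|\kappa|$ by adapted pairs $(N_a,W_a)$, $1\le a\le p$, where $N_a$ is relatively compact and the sections in $W_a$ extend to a neighbourhood of $\overline{N_a}$. Let $\Omega:=\bigcup_{a\le p}N_a$. Each component of $X\setminus|\kappa|$ has a boundary point in $|\kappa|$, so it meets $\Omega$. If it is not contained in $\Omega$, it also meets the compact set $\partial\Omega$, which is covered by these disjoint open components. Hence only finitely many components are not contained in $\Omega$. Call them $N_{p+1},\dots,N_q$, and put $W_a:=0$ for $a>p$.

We now have a finite cover of $X$ by adapted pairs. Some $N_a$ with $a>p$ is not relatively compact. Each $u\in\mathcal U$ vanishes near some point of this set, so (2.1) gives $V_y(\mathcal U)=0$ throughout it.

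Suppose that $V_y(\mathcal U)$ is finite-dimensional at one point of some $N_a$. At that point it equals $V_y(\mathcal U_0)$ for a finite $\mathcal U_0$. Then (2.2) holds throughout $N_a$, and $V_y(\mathcal U)$ is finite-dimensional at every point of $N_a$. Since $X$ is connected, this propagates to all members of the cover. Taking the union of finitely many sets $\mathcal U_0$, we get a finite $\mathcal U_0$ for which (2.2) holds on every $(N_a,W_a)$.

Let $\widehat\kappa$ consist of $\kappa$, carriers for the elements of $\mathcal U_0$, and the pairs $(\overline{N_a},e)$ with $a\le p$ and $e$ in a basis of $W_a$. Then $V_y(\mathcal U)\subset\widehat\kappa_y$ for every $y$, and so $\mathcal U\subset H(\widehat\kappa)$. $\square$

**Proposition 2.4.** *Let $\mathcal G$ be a closed subsheaf of a Hausdorff sheaf $\mathcal F$, with $\mathcal Q:=\mathcal F/\mathcal G$ countably generated. Then every local operator $T:\mathcal G\to\mathcal S$ extends to $\mathcal F$.*

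*Proof.* Let $\pi:\mathcal F\to\mathcal Q$ be the quotient map. Define $J_x:\mathcal G_x\to\mathbb C$ by $J_x(g):=(Tg)(x)$, and put
$$\ell(v):=\int_XJ_x(v(x))\,dx,\qquad v\in L(\mathcal G).$$
Since $PTg=0$ for every section $g$, a partition of unity and integration by parts show that $\ell$ vanishes on $DH(\mathcal G)$.

Let $N$ be connected and $Y\subset\mathcal F(N)$ finite-dimensional. Closedness gives $Y_x\cap\mathcal G_x=(Y\cap\mathcal G(N))_x$ for $x\in N$. It follows that a field annihilated by $\pi$ is a field of $\mathcal G$ of the same class. It also follows that $\ell$ is bounded on $L(\mathcal G)\cap L(\kappa)$ for every carrier $\kappa$ of $\mathcal F$.

Extend $\ell$ to
$$Z:=L(\mathcal G)+DH(\mathcal F)$$
by $\ell(v+Du):=\ell(v)$. This is well defined. Indeed, if $v+Du=0$, then $D\pi u=0$, so $\pi u=0$ by Lemma 2.2. Hence $u\in H(\mathcal G)$ and $\ell(v)=0$.

We next prove that, for each carrier $\kappa$, the subspace $Z\cap L(\kappa)$ is closed and $\ell$ is bounded on it. Apply Lemma 2.3 in $\mathcal Q$ to $\pi\kappa$, and call the resulting carrier $\lambda$. Take the adapted pairs $(N_a,Y_a)$ defining the norms for $\lambda$ so small that there are linear liftings $s_a:Y_a\to\mathcal F(N_a)$. Then
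$$\sigma u:=\sum_a\chi_as_a(u)$$
defines a bounded map from $H(\lambda)$ into $H(\kappa')$, for a fixed carrier $\kappa'\supset\kappa$, and $\pi\sigma u=u$.

Let $w\in L(\kappa)$. If $w\in Z$, then $\pi w\in DH(\lambda)$ by the choice of $\lambda$. Conversely, if $\pi w=Du$ with $u\in H(\lambda)$, then $w-D\sigma u\in L(\mathcal G)$, so $w\in Z$. By Lemma 2.2, $DH(\lambda)$ is closed in $L(\lambda)$, and therefore $Z\cap L(\kappa)$ is closed. The same lemma gives $\|u\|_m\le C\|w\|_0$, whence
$$|\ell(w)|=|\ell(w-D\sigma u)|\le C'\|w\|_0.$$

Now choose countably many sections $f_i\in\mathcal F(U_i)$ whose images generate $\mathcal Q$. Exhausting the $U_i$ by compact sets, choose carriers $\kappa_1\subset\kappa_2\subset\cdots$ such that, for each $i$ and each compact $K\subset U_i$, some $\kappa_j$ contains a pair $(K',f_i)$ with $K\subset K'$. Put
$$L_j:=L(\kappa_j),\qquad Z_j:=Z\cap L_j,\qquad L_\infty:=\bigcup_jL_j.$$
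Locally, each section of $\mathcal F$ is a section of $\mathcal G$ plus a finite linear combination of the $f_i$. Hence $L(\mathcal F)=Z+L_\infty$.

Let $A_j$ be the set of bounded functionals on $L_j$ that agree with $\ell$ on $Z_j$. It is a nonempty closed affine subspace of $L_j^*$. The linear part of the restriction map $A_{j+1}\to A_j$ is the adjoint of the injective map of Hilbert spaces
$$L_j/Z_j\to L_{j+1}/Z_{j+1}.$$
The restriction map therefore has dense range. The abstract Mittag-Leffler theorem states that an inverse sequence of nonempty complete metric spaces, with continuous bonding maps of dense range, has nonempty limit. We obtain a functional on $L_\infty$ that is bounded on each $L_j$ and equals $\ell$ on $Z\cap L_\infty$. Together with $\ell$, it defines a linear functional $\Lambda$ on $L(\mathcal F)$.

For $f\in\mathcal F(U)$, set
$$\langle\widetilde Tf,\varphi\rangle:=\Lambda(\varphi f),\qquad\varphi\in C_c^\infty(U).$$
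The local decomposition of $f$ shows that this is locally bounded in the $L^2$ norm of $\varphi$, so $\widetilde Tf$ is a distribution. Moreover,
$$\langle P\widetilde Tf,\varphi\rangle=\Lambda(D(\varphi f))=0,$$
so $\widetilde Tf\in\mathcal S(U)$. By construction, $\widetilde T$ is linear, commutes with restrictions and agrees with $T$ on $\mathcal G$. $\square$

The countability assumption is removed with a linear form of the Poincaré–Volterra theorem.

**Lemma 2.5.** *Let $\mathcal F$ be Hausdorff. Every section $f$ over a set $B_0\in\mathcal B$ is a section of a closed, countably generated subsheaf.*

*Proof.* Put $V_0(B_0):=\mathbb Cf$, and $V_0(B):=0$ for the other $B\in\mathcal B$. Let $V_{k+1}(B)$ be spanned by the restrictions of the elements of $V_k(B')$ for $B'\supset B$, and by those $g\in\mathcal F(B)$ with $g|_{B'}\in V_k(B')$ for some $B'\subset B$. Restrictions are injective, so all these spaces have countable dimension.

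The germs of elements of the spaces $V(B):=\bigcup_kV_k(B)$ form a countably generated subsheaf. If $g\in\mathcal F(B)$ has a germ in it, then $g|_{B'}\in V(B')$ for some $B'\subset B$, and so $g\in V(B)$. $\square$

**Theorem 2.6.** *Let $\mathcal G$ be a closed subsheaf of a Hausdorff sheaf $\mathcal F$. Then every local operator $\mathcal G\to\mathcal S$ extends to a local operator $\mathcal F\to\mathcal S$.*

*Proof.* By Zorn's lemma there is a maximal extension to a closed subsheaf $\mathcal G_1\subset\mathcal F$. If $\mathcal G_1\ne\mathcal F$, Lemma 2.5 gives a nonzero, closed, countably generated subsheaf of $\mathcal F/\mathcal G_1$. Its inverse image is closed in $\mathcal F$, and Proposition 2.4 extends the operator to it. This contradicts maximality. $\square$

**Corollary 2.7.** *If $\mathcal F$ is Hausdorff, every linear map $\mathcal F(X)\to\mathcal S(X)$ is induced by a local operator. In particular, on an open Riemann surface every linear map $\mathcal O(X)\to\mathcal O(X)$ is induced by a local operator on $\mathcal O$.*

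*Proof.* The germs of global sections form a closed subsheaf of $\mathcal F$. Each such germ determines its global section, so the given map defines a local operator on this subsheaf. Apply Theorem 2.6. $\square$

**Corollary 2.8.** *On every open Riemann surface there is a local operator $\mathcal O\to\mathcal O$ that is discontinuous over every nonempty open set. The same holds for $\mathcal A$ on every connected noncompact real analytic manifold.*

*Proof.* Let $g$ be a nonconstant global function, holomorphic or real analytic as appropriate. The functions $g^k/k!$ are linearly independent. Since $\mathcal S$ contains the constants, Corollary 2.7 gives a local operator with values in $\mathcal S$ that sends all of them to $1$. But they tend to zero locally uniformly, and in the real analytic case they do so on a fixed complex neighbourhood of $X$. $\square$

For continuous functions, the value of $Tf$ at a point depends on a single value of $f$ [A, Proposition 2.3]. Here the opposite extreme occurs.

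**Corollary 2.9.** *Let $X$ be an open Riemann surface, $\mathcal F$ a Hausdorff sheaf, $x\in X$, and $J:\mathcal F_x\to\mathbb C$ any linear functional. There is a local operator $T:\mathcal F\to\mathcal O$ with $(Tf)(x)=J(f)$ for all $f\in\mathcal F_x$.*

*Proof.* By the Weierstrass theorem for open Riemann surfaces, there is $h\in\mathcal O(X)$ with a simple zero at $x$ and no other zero. Let $\mathcal M\subset\mathcal F\oplus\mathcal O$ consist of the pairs $(f,g)$ that satisfy $g(x)=J(f_x)$ whenever their domain contains $x$.

The projection $\mathcal M\to\mathcal F$ is onto, so its kernel $0\oplus h\mathcal O$ is closed. Extend $(0,g)\mapsto g/h$ to a local operator $\rho:\mathcal M\to\mathcal O$. The map $(f,g)\mapsto g-h\rho(f,g)$ vanishes on the kernel, and induces the required $T$. $\square$

**Remarks.**

1. By Corollary 2.7, some local operator on $\mathcal O_{\mathbb C}$ acts on all entire functions as the translation $f(z)\mapsto f(z+1)$.

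2. An extension of Hausdorff sheaves is Hausdorff. Theorem 2.6 therefore gives $\operatorname{Ext}^1(\mathcal Q,\mathcal S)=0$ for every Hausdorff $\mathcal Q$. In particular, $\operatorname{Ext}^1(\mathcal O,\mathcal O)=0$ in the category of sheaves of vector spaces on an open Riemann surface.

3. On a domain in $\mathbb C^n$, Corollary 2.7 yields discontinuous local operators $\mathcal O\to\mathcal A$. For $n>1$ our proof does not give holomorphic values, because the Cauchy–Riemann system is overdetermined. The Example shows that Theorem 2.6 fails for the overdetermined system $df=0$ in the plane.

## 3. An application to bijective local operators on vector-valued holomorphic functions

From now on $X$ is an open Riemann surface. We write $\operatorname{Hom}(\mathcal Q,\mathcal O)$ for the space of local operators $\mathcal Q\to\mathcal O$.

**Definition 3.1.** A *test* is one of the countably many functors on Hausdorff sheaves given by
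$$\Phi(\mathcal F)=\mathcal F(B')\qquad\text{or}\qquad\Phi(\mathcal F)=\mathcal F(B')/\mathcal F(B),$$
where $B'\subset B$ belong to $\mathcal B$.

**Lemma 3.1.** *Let $\mathcal Q$ be Hausdorff, $\Phi$ a test, and $0\ne\xi\in\Phi(\mathcal Q)$. Then the space $\{\Phi(R)\xi:R\in\operatorname{Hom}(\mathcal Q,\mathcal O)\}$ is infinite-dimensional.*

*Proof.* This space is invariant under $d/dz$ and under multiplication by $z$, whose commutator is the identity. Taking traces, we see that it suffices to prove that it is nonzero.

For tests of the first kind this follows from Corollary 2.9. Consequently, with $E:=\operatorname{Hom}(\mathcal Q,\mathcal O)$, the map
$$\iota:\mathcal Q\to\mathcal O^E,\qquad \iota q:=(Rq)_{R\in E},$$
is injective.

For tests of the second kind, suppose that $q\in\mathcal Q(B')$ and that every $Rq$ extends to some $g_R\in\mathcal O(B)$. We must show that $q$ extends to $B$. Put $g:=(g_R)_{R\in E}$, and assume that $g_x\notin\iota(\mathcal Q_x)$ for some $x\in B$. Corollary 2.9 gives $S:\mathcal O^E\to\mathcal O$ with $(Sg)(x)=1$ and $(S\iota q')(x)=0$ for all $q'\in\mathcal Q_x$.

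With $h$ as in the proof of that corollary, $R:=h^{-1}S\iota$ belongs to $E$. We have $hg_R=Sg$ on $B'$, hence on $B$, and evaluation at $x$ gives $0=1$. Thus $g$ is a section of $\iota(\mathcal Q)$ over $B$, and $q$ extends. $\square$

In the next proof we use three known results.

- *Amitsur's lemma* [Am]. If linear maps $A_1,\dots,A_r$ have linearly dependent values at every vector, then a nontrivial linear combination of them has finite rank.
- *The Kuratowski–Ulam theorem*, combined with the Baire property of analytic sets [K, 8.41 and 21.6]. An analytic subset of a product of two Polish spaces is meagre if all its sections in one direction are meagre.
- *Mycielski's theorem* [K, 19.1]. If $E$ is a nonempty perfect Polish space and the sets $G_k\subset E^k$ are comeagre, there is a Cantor set in $E$ whose $k$-tuples of distinct points lie in $G_k$ for every $k$.

**Lemma 3.2.** *Let $\mathcal Q$ be Hausdorff and countably generated, and let $\mathfrak m<\mathfrak c$ be an infinite cardinal. For each test $\Phi$, let $M_\Phi\subset\Phi(\mathcal O)$ be a subspace of dimension at most $\mathfrak m$. Then there is $R\in\operatorname{Hom}(\mathcal Q,\mathcal O)$ such that $\Phi(R)\xi\notin M_\Phi$ for every $\Phi$ and every nonzero $\xi\in\Phi(\mathcal Q)$.*

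*Proof.* We may assume $\mathcal Q\ne0$. Locally uniform convergence on a countable set of generators makes $E:=\operatorname{Hom}(\mathcal Q,\mathcal O)$ a separable Fréchet space, on which all the maps $R\mapsto Rq$ are continuous. It is nonzero by Lemma 3.1.

Let $W\subset\Phi(\mathcal Q)$ be nonzero and finite-dimensional. By Lemma 3.1 and Amitsur's lemma, there is $R_0\in E$ with $\Phi(R_0)|_W$ injective. Let $N_W$ be the set of $R$ for which $\Phi(R)|_W$ is not injective.

The set $N_W$ is analytic. Indeed, it is the projection of the closed set of triples $(R,q,g)$ with $Rq=g|_{B'}$. Here $q$ runs over the unit sphere of a linear lifting of $W$ to $\mathcal Q(B')$, and $g\in\mathcal O(B)$, with $g=0$ for a test of the first kind.

Composing with a left inverse of $\Phi(R_0)|_W$ and taking a determinant, we see that $N_W$ meets each line $R+\mathbb CR_0$ in a finite set. Since $\mathbb CR_0$ has a closed complement in $E$, the set $N_W$ is meagre. Each $\Phi(\mathcal Q)$ has countable dimension, because $\mathcal Q(B')$ embeds in a stalk. Hence the $R$ for which every $\Phi(R)$ is injective form a comeagre set.

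Apply this to the sheaves $\mathcal Q^k$, noting that $\operatorname{Hom}(\mathcal Q^k,\mathcal O)=E^k$. Mycielski's theorem gives a Cantor set $C\subset E$ such that
$$\bigoplus_{R\in C}\Phi(\mathcal Q)\to\Phi(\mathcal O),\qquad(\xi_R)\mapsto\sum_R\Phi(R)\xi_R,$$
is injective for every $\Phi$. The images of the summands are linearly independent, so at most $\mathfrak m$ of them meet $M_\Phi$ nontrivially. There are countably many tests, and therefore some $R\in C$ is as required. $\square$

**Proposition 3.3.** *Every Hausdorff sheaf $\mathcal F$ whose stalks have dimension at most $\mathfrak c$ is isomorphic to a closed subsheaf of $\mathcal O$.*

*Proof.* The sheaf has at most $\mathfrak c$ sections over members of $\mathcal B$. By Lemma 2.5, it is the union of an increasing chain of closed subsheaves $\mathcal F_\alpha$, $\alpha<\mathfrak c$, with $\mathcal F_0=0$, with unions at limit ordinals, and with each $\mathcal F_{\alpha+1}/\mathcal F_\alpha$ countably generated. The stalks of $\mathcal F_{\alpha+1}$ have dimension at most $|\alpha|+\aleph_0<\mathfrak c$.

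We construct compatible injective local operators $T_\alpha:\mathcal F_\alpha\to\mathcal O$ with closed images. At limit ordinals we take unions. Given $T_\alpha$, extend it to $T:\mathcal F_{\alpha+1}\to\mathcal O$ by Theorem 2.6. Let $\pi$ be the quotient map onto $\mathcal Q:=\mathcal F_{\alpha+1}/\mathcal F_\alpha$. Take $R$ from Lemma 3.2, with $M_\Phi$ the image of $\Phi(T)$, and put
$$T_{\alpha+1}:=T+R\pi.$$

If $f\in\mathcal F_{\alpha+1}(B')$ and $T_{\alpha+1}f=0$, then $R\pi f=-Tf$. The test of the first kind gives $\pi f=0$, and then $f=0$ because $T_\alpha$ is injective.

Next suppose that $g\in\mathcal O(B)$ has a germ in the image of $T_{\alpha+1}$. Then $g|_{B'}=Tf+R\pi f$ for some $B'\subset B$ and some $f\in\mathcal F_{\alpha+1}(B')$. By the test of the second kind, $\pi f$ extends to a section $q\in\mathcal Q(B)$. Now $T_{\alpha+1}$ induces a map from $\mathcal Q$ to the Hausdorff sheaf $\mathcal O/T_\alpha(\mathcal F_\alpha)$. In this sheaf the images of $q$ and $g$ agree on $B'$, hence on $B$. Thus every germ of $g$ lies in the image of $T_{\alpha+1}$, which is therefore closed.

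The union of the $T_\alpha$ is the desired embedding. $\square$

We finish with the decomposition method of Eilenberg and Pełczyński.

**Theorem 3.4.** *Let $X$ be an open Riemann surface. For all $r,s\ge1$, the sheaves of complex vector spaces $\mathcal O^r$ and $\mathcal O^s$ are isomorphic. Moreover, $\mathcal O$ has discontinuous automorphisms.*

*Proof.* By Proposition 3.3, the product $\mathcal O^{\mathbb N}$ is isomorphic to a closed subsheaf of $\mathcal O$. Extending each coordinate of the inverse map by Theorem 2.6, we obtain a retraction. Hence $\mathcal O\cong\mathcal O^{\mathbb N}\oplus\mathcal C$ for some sheaf $\mathcal C$, and
$$\mathcal O\oplus\mathcal O\cong\mathcal O\oplus\mathcal O^{\mathbb N}\oplus\mathcal C\cong\mathcal O^{\mathbb N}\oplus\mathcal C\cong\mathcal O.$$
The first assertion follows by induction.

Since $\mathcal O(X)$ has dimension $\mathfrak c$, Corollary 2.7 gives $2^{\mathfrak c}$ local operators $T$ on $\mathcal O$. The maps $(f,g)\mapsto(f+Tg,g)$ then give $2^{\mathfrak c}$ automorphisms of $\mathcal O^2\cong\mathcal O$. A continuous local operator is determined by its values on countable dense subsets of the spaces $\mathcal O(B)$, $B\in\mathcal B$, so at most $\mathfrak c$ of these automorphisms are continuous. $\square$
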